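\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\C}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\hyp}{V^{hyper}_{|H|,\,p-3}}

\begin{document}

\title[Hyperelliptic curves of genus three on $K3$ surfaces]{On hyperelliptic curves of genus three on a general $K3$ surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Flamini, Knutsen and Pacienza: on a general primitively polarized $K3$ surface of genus $p\geq 4$, the nodal curves in the polarizing system with hyperelliptic normalization of genus $3$ form a nonempty family of pure dimension two. The curves are obtained from a union of two elliptic curves by the implicit function theorem. The dimension is bounded by an identity between differential forms and the Hodge index theorem, and this part applies to every surface with $p_g>0$.
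\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

A curve with hyperelliptic normalization on a smooth complex projective surface $S$ determines a rational curve in the Hilbert square $S^{[2]}$, traced by the divisors of its $\mathfrak g^1_2$. When $S$ is a $K3$ surface, such rational curves carry information on the Mori cone of $S^{[2]}$. This led Flamini, Knutsen and Pacienza to look for hyperelliptic normalizations in genus $3$, the first genus in which being hyperelliptic is a condition. The aim of this paper is to give a simple proof of their result \cite[Thm.~5.2]{FKP}.

\medskip
\noindent{\bf Theorem \ref{thm:main}.}
{\it Let $p\geq4$ and let $(S,H)$ be a general primitively polarized $K3$ surface of genus $p$. Then $|H|$ contains irreducible nodal curves whose normalizations are hyperelliptic of genus $3$, and every irreducible component of the locus of these curves has dimension two.}
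\medskip

Here ``general'' refers to a dense Zariski open subset of the moduli space.

The existence proof in \cite{FKP} starts from a $K3$ surface of Picard number three, and from unions of two elliptic curves and a rational curve on it. It rests on a dimension count in $\overline{\mathcal M}_3$, for which one must bound all families of possibly degenerate hyperelliptic curves in the special linear system. A further argument shows that the deformed curves have the right number of nodes, and the cases $p=4,5$ come from \cite{FKP0}. Later Ciliberto and Knutsen \cite[Thm.~0.1]{CK} settled the existence problem for every genus and gonality, by a two-step degeneration to a union of rational surfaces and the theory of admissible covers. The dimension of all components of their loci was determined by Knutsen, Lelli-Chiesa and Mongardi \cite[Thm.~5.3]{KLM}, whose argument covers abelian and $K3$ surfaces and uses the deformation theory of rational curves on hyperk\"ahler manifolds. These two results are much more general than Theorem \ref{thm:main}, and we do not recover them.

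Our existence proof replaces the dimension count with linear algebra. Take a $K3$ surface with two smooth elliptic curves $E$ and $F$ meeting transversally in $n=p-1$ points. First order smoothings of the nodes of $E\cup F$ form a vector space with a natural basis $e_1,\dots,e_n$. Smoothing the $i$-th and $j$-th nodes to a hyperelliptic curve of genus $3$, while keeping the other nodes, means moving in the direction $e_i+e_j$. The smoothings that occur in $|E+F|$ form a hyperplane. For $n\geq3$ the vectors $e_i+e_j$ span the whole space, so one of them lies off this hyperplane. For that pair of nodes the implicit function theorem produces the required curves on the general nearby surface. We never need to know which pair it is, nor anything about the other curves on the special surface.

The upper bound on the dimension comes from the second theorem announced in the introduction of \cite{FKP}, there numbered 4.6$'$, which we also prove.

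\medskip
\noindent{\bf Theorem \ref{thm:bound}.}
{\it Let $S$ be a smooth projective surface with $p_g(S)>0$, and let $V\subset\Hilb(S)$ be an irreducible locally closed subvariety of dimension at least $3$ parametrizing integral curves with hyperelliptic normalizations. Then the $\mathfrak g^1_2$s of the general members of $V$ sweep out a rational surface in $\Sym^2(S)$, and $\overline V$ contains a sum $D_1+D_2$ of two nonzero effective divisors, both moving in algebraic families.}
\medskip

The division of its proof into two steps is that of \cite{FKP} (see also \cite{Kn}), but each step is done directly on the family of curves. The first uses Mumford's idea \cite{Mum2} of pulling back a holomorphic $2$-form, and needs neither his theorem on zero-cycles nor rational quotients. The second is Mori's bend-and-break \cite{Mori}, in the familiar version based on the Hodge index theorem (cf.\ e.g.\ \cite{LT}). We apply it to the hyperelliptic curves themselves, so that nothing has to be carried back from $S^{[2]}$ to $S$.

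Two other ideas are borrowed. Deforming a reducible curve together with a special $K3$ surface goes back to \cite{MM}, and to \cite{Tan} for curves with assigned nodes. The stable curve of genus $3$ that we smooth, two elliptic curves meeting twice, is the one used in \cite{FKP}. What we add is the choice among the pairs of nodes, and the resulting transversality. No result of \cite{FKP0,FKP,CK,KLM} is used in the proofs.

Theorem \ref{thm:bound} is proved in \S\,\ref{S:bound}. In \S\,\ref{S:K3} we specialize to $K3$ surfaces and prove Theorem \ref{thm:main}.

\section{Large families of curves with hyperelliptic normalizations}\label{S:bound}

We work over $\CC$, and hyperelliptic curves have genus at least $2$. This section is devoted to the following result, where $\overline V$ denotes the closure of $V$ in $\Hilb(S)$.

\begin{theorem}\label{thm:bound}
Let $S$ be a smooth projective surface with $p_g(S)>0$, and let $V\subset\Hilb(S)$ be an irreducible locally closed subvariety of dimension at least $3$ parametrizing integral curves with hyperelliptic normalizations. Then:
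\begin{itemize}
\item[(a)] the $\mathfrak g^1_2$s of the general members of $V$ sweep out a rational surface in $\Sym^2(S)$;
\item[(b)] $\overline V$ contains a sum $D_1+D_2$ of two nonzero effective divisors, both moving in algebraic families.
\end{itemize}
\end{theorem}

Fix a nonzero holomorphic $2$-form $\sigma$ on $S$. After shrinking $V$, we may assume that $V$ is smooth and that $\sigma$ does not vanish identically along any member $C_v$. By generic smoothness we may also assume that the normalization of the universal curve is a smooth family $\pi:\C\to V$, whose fibres are the normalizations $\widetilde C_v$, and that the hyperelliptic involutions define an involution $\iota$ of $\C$ over $V$. Let $f:\C\to S$ be the natural map, which is dominant, and set
\[
\psi:=(f,f\circ\iota):\C\longrightarrow S\times S,\qquad R:=\overline{\psi(\C)}.
\]

\subsection{The variety of conjugate pairs}\label{SS:pairs}

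\begin{lemma}\label{lem:surface}
$R$ is a surface.
\end{lemma}

\begin{proof}
Put $\alpha:=f^*\sigma$, $\beta:=\iota^*\alpha$ and $\Omega:=\alpha+\beta$. We claim that $\Omega=0$.

Fix $v\in V$ and write $T:=T_vV$. Each $u\in T$ gives a holomorphic $1$-form $\omega_u$ on $\widetilde C_v$ by
\[
\omega_u(w):=\alpha(w,\tilde u),
\]
where $w$ is tangent to $\widetilde C_v$ and $\tilde u$ is any lift of $u$ to $\C$ at the same point. The linear map $u\mapsto\omega_u$ is injective. Indeed, if $\omega_u=0$, then $df(\tilde u)$ is tangent to $C_v$ at its general point, so that $u$ vanishes as an element of $T_v\Hilb(S)=H^0(N_{C_v/S})$. Equivalently, as $w$ varies, the linear forms $\ell_w:u\mapsto\omega_u(w)$ span $T^*$.

The hyperelliptic involution acts as $-1$ on holomorphic $1$-forms, and $d\iota(\tilde u)$ is again a lift of $u$. Hence $\beta(w,\tilde u)=-\omega_u(w)$. In terms of contraction with $w$, this says
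\[
i_w\alpha=\pi^*\ell_w=-i_w\beta.
\]
Thus $i_w\Omega=0$, and at each point of $\widetilde C_v$ the form $\Omega$ is the pull-back of an element $\tau\in\bigwedge^2T^*$. As $\widetilde C_v$ is compact and connected, $\tau$ does not depend on the point.

Since $\alpha$ and $\beta$ are pulled back from a surface, $\alpha\wedge\alpha=\beta\wedge\beta=0$. Contracting with $w$ gives $\pi^*\ell_w\wedge\alpha=\pi^*\ell_w\wedge\beta=0$, and adding these we get $\ell_w\wedge\tau=0$. So the product of $\tau$ with every linear form on $T$ is zero. As $\dim T\geq3$, this forces $\tau=0$, proving the claim.

Now $\Omega=\psi^*(pr_1^*\sigma+pr_2^*\sigma)$. Both projections of $R$ to $S$ are dominant, so the form $pr_1^*\sigma+pr_2^*\sigma$ on $S\times S$ is nondegenerate at a general point of $R$. By the claim, the tangent space to $R$ at such a point is isotropic. Hence $\dim R\leq2$, and equality holds because $R$ dominates $S$.
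\end{proof}

\subsection{Breaking the curves}\label{SS:BB}

We use Mumford's intersection pairing for Weil divisors on a normal projective surface (see \cite{Mum1} or \cite[Ex.~7.1.16 and 8.3.11]{Ful}). It is rational-valued and agrees with the usual pairing when one divisor is Cartier. Two distinct irreducible curves have nonnegative intersection number, which is zero if they are disjoint. Being defined by pull-back to a resolution, the pairing satisfies the Hodge index theorem.

\begin{proof}[Proof of Theorem \ref{thm:bound}]
(a) By Lemma \ref{lem:surface}, the image of $R$ in $\Sym^2(S)$ is a surface. It is covered by the images of the rational curves $\widetilde C_v/\iota$, and these images are pairwise distinct. Those through a general point form a family of positive dimension, so they cover the surface. The surface is therefore rationally connected, hence rational \cite[IV.3.3.5]{Kol}.

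(b) Choose a very general point $(z,z')$ of the irreducible variety $\C\times_V\C$. The points
\[
y_1:=f(z),\quad y_2:=f(\iota z),\quad y_3:=f(z'),\quad y_4:=f(\iota z')
\]
are then distinct, and they lie on none of the countably many irreducible curves that do not move in $S$. The source of
\[
\psi\times\psi:\C\times_V\C\longrightarrow R\times R
\]
has dimension at least $5$ and the target has dimension $4$. Hence the fibre through $(z,z')$ contains an irreducible curve. This curve is not contracted in $V$, because $f$ is finite on each $\widetilde C_v$. Let $B$ be its smooth projective model.

The resulting nonconstant morphism $B\to\overline V$ gives a flat family $Y\subset S\times B$ of curves $Y_b$. Let $X$ be the normalization of the integral surface $Y$, and denote again by $f:X\to S$ the projection. It is generically finite and contracts no component of a fibre $X_b$, and $f_*X_b=Y_b$ for every $b\in B$.

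By construction $X\to B$ has four sections $s_1,\dots,s_4$ with $f(s_k)=y_k$. They are pairwise disjoint, as the $y_k$ are distinct. If $A$ is ample on $S$, then $(f^*A)^2>0$ and $f^*A\cdot s_k=0$, whereas $X_b\cdot s_k=1$. So $s_k^2<0$ by the Hodge index theorem.

On the generic fibre, both $s_1+s_2$ and $s_3+s_4$ belong to the $\mathfrak g^1_2$. Hence
\[
s_1+s_2-s_3-s_4+Z\sim0
\]
for some divisor $Z$ supported on fibres. Intersecting with $s_1-s_3$, we find
\[
Z\cdot(s_1-s_3)=-s_1^2-s_3^2>0.
\]
Thus some component of some fibre $X_b$ has nonzero intersection with $s_1-s_3$. Since $X_b\cdot(s_1-s_3)=0$, this fibre has components $\Gamma$ and $\Gamma'$ with
\[
\Gamma\cdot(s_1-s_3)>0>\Gamma'\cdot(s_1-s_3).
\]
In particular $\Gamma\neq\Gamma'$, the curve $\Gamma$ meets $s_1$, and $\Gamma'$ meets $s_3$. Set $D_1:=f_*\Gamma$ and $D_2:=Y_b-D_1\geq f_*\Gamma'$. These are effective divisors passing through $y_1$ and $y_3$ respectively, so both move.
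\end{proof}

\section{Nodal curves of geometric genus three on $K3$ surfaces}\label{S:K3}

Let $(S,H)$ be a primitively polarized $K3$ surface of genus $p$, so that $H^2=2p-2$ and $\dim|H|=p$. Denote by $\hyp\subset|H|$ the locally closed set of irreducible curves that have $p-3$ nodes as their only singularities and whose normalizations are hyperelliptic. In this section we prove:

\begin{theorem}\label{thm:main}
Let $p\geq4$ and let $(S,H)$ be a general primitively polarized $K3$ surface of genus $p$. Then $\hyp$ is nonempty, and all its irreducible components have dimension two.
\end{theorem}

We first recall the standard deformation theory of a stable curve $C$ (see \cite[Ch.~XI, \S\S\,3--6]{ACG}). Its Kuranishi family has a smooth base $\Def(C)$, regarded as an analytic germ. Every deformation of $C$ is locally pulled back from this family, and the automorphisms of $C$ act on it. There is a natural exact sequence
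\begin{equation}\label{eq:def}
0\longrightarrow H^1\big(T_{\widetilde C}(-N)\big)\longrightarrow T_0\Def(C)\stackrel{\kappa}{\longrightarrow}\bigoplus_{x\ \mathrm{node}}T^1_x\longrightarrow0 .
\end{equation}
Here $N$ is the preimage of the nodes on the normalization $\widetilde C$, and $T^1_x$ is the tensor product of the tangent lines to the two branches at $x$.

Near $x$ the family has equation $ab=t_x$, where $t_x$ is a function on $\Def(C)$ whose differential is, up to a scalar, the $T^1_x$-component of $\kappa$. Over $\{t_x=0\}$ the node persists, and separating the branches $a=0$ and $b=0$ gives a flat family of partial normalizations. Finally, if $C$ lies on a smooth surface, the local equation shows that $\kappa$, applied to embedded deformations, is the evaluation of sections of the normal bundle at the nodes.

\subsection{Hyperelliptic smoothings of two elliptic curves}\label{SS:local}

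Let $C_0=E\cup F$ be a nodal curve made of two smooth elliptic curves meeting in $n\geq2$ points $x_1,\dots,x_n$. Choose nonzero holomorphic vector fields $\partial_E$ on $E$ and $\partial_F$ on $F$. The vectors
\[
e_k:=\partial_E(x_k)\otimes\partial_F(x_k),\qquad k=1,\dots,n,
\]
form a basis of $T^1:=\bigoplus_kT^1_{x_k}$.

\begin{lemma}\label{lem:local}
For any $i\neq j$ there is a smooth germ $Z_{ij}\subset\Def(C_0)$ of codimension $n-1$, with tangent space $\kappa^{-1}\big(\CC(e_i+e_j)\big)$, such that every irreducible curve parametrized by $Z_{ij}$ has exactly $n-2$ nodes and a hyperelliptic normalization of genus $3$.
\end{lemma}

\begin{proof}
Let $G$ be the normalization of $C_0$ at all nodes except $x_i$ and $x_j$. It is a stable curve of genus $3$. The maps $x\mapsto x_i+x_j-x$ on $E$ and on $F$ glue to an involution $\iota$ of $G$. This involution exchanges the two nodes and fixes eight smooth points. Let $\Phi\subset\Def(G)$ be the fixed locus of $\iota$, which is smooth.

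We compute $T_0\Phi$ from the sequence \eqref{eq:def} for $G$. The kernel there is dual to
\[
H^0\big(\omega_E^{2}(x_i+x_j)\big)\oplus H^0\big(\omega_F^{2}(x_i+x_j)\big).
\]
On each elliptic curve, $\iota$ is the involution of the double cover defined by $|x_i+x_j|$. It therefore fixes the functions in $H^0(\cO(x_i+x_j))$, and it also fixes the square of a holomorphic $1$-form. So $\iota$ acts trivially on the kernel. Since it changes the sign of both $\partial_E$ and $\partial_F$, it exchanges $e_i$ and $e_j$. Hence $T_0\Phi$ is the preimage of the line $\CC(e_i+e_j)$ in $\CC e_i\oplus\CC e_j$.

Over $\Phi$ the involution acts on every fibre, so the two nodes either both persist or are both smoothed. In the first case the fibre is reducible. In the second it is a smooth curve of genus $3$ with an involution having eight fixed points, and it is hyperelliptic by the Riemann--Hurwitz formula.

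Now let $D\subset\Def(C_0)$ be defined by $t_{x_k}=0$ for $k\neq i,j$. It is smooth, with tangent space $\kappa^{-1}(\CC e_i\oplus\CC e_j)$. Separating the branches at these $n-2$ nodes gives a deformation of $G$ over $D$, hence a map $\rho:D\to\Def(G)$. The family is unchanged near $x_i$ and $x_j$, so $d\rho$ is compatible with the two surjections onto $\CC e_i\oplus\CC e_j$. Thus $\rho$ is transverse to $\Phi$, and $Z_{ij}:=\rho^{-1}(\Phi)$ has the stated properties.
\end{proof}

\subsection{A $K3$ surface with two elliptic pencils}\label{SS:special}

From now on $n:=p-1\geq3$.

\begin{proposition}\label{prop:special}
There are a primitively polarized $K3$ surface $(S_0,H_0)$ of genus $p$, a curve $C_0=E\cup F\in|H_0|$ as in \S\,\ref{SS:local}, and indices $i\neq j$, such that the classifying map $(|H_0|,[C_0])\to\Def(C_0)$ is transverse to $Z_{ij}$.
\end{proposition}

\begin{proof}
Every even lattice of signature $(1,1)$ is the Picard lattice of a projective $K3$ surface \cite[Cor.~2.9(i)]{Morr}. Take $S_0$ with
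\[
\Pic(S_0)=\ZZ E\oplus\ZZ F,\qquad E^2=F^2=0,\qquad E\cdot F=n.
\]
All squares are divisible by $2n$, so there are no $(-2)$-curves and every effective class is nef. By Riemann--Roch, after possibly changing the sign of both generators, $E$ and $F$ are effective. A primitive nef class of square zero defines a base point free elliptic pencil \cite[Ch.~2, Prop.~3.10]{Huy}. By Bertini's theorem we may therefore take $E$ and $F$ to be smooth elliptic curves meeting transversally. The class $H_0:=E+F$ is primitive, and it is ample because it is nef, $H_0^2=2p-2>0$ and there are no $(-2)$-curves.

The tangent space to $|H_0|$ at $[C_0]$ is $H^0(N_{C_0/S_0})\cong H^0(\omega_{C_0})$, of dimension $n+1$. The sections of $\omega_{C_0}$ vanishing at all the nodes are those without residues, so they form the two-dimensional space $H^0(\omega_E)\oplus H^0(\omega_F)$. The image $\Pi$ of $T_{[C_0]}|H_0|$ in $T^1\cong\CC^n$ is thus a hyperplane.

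As $n\geq3$, the identity
\[
2e_i=(e_i+e_j)+(e_i+e_k)-(e_j+e_k),\qquad i,j,k\ \text{distinct},
\]
shows that the vectors $e_i+e_j$ with $i\neq j$ span $T^1$. So one of them is not in $\Pi$. For this pair we have $\Pi+\CC(e_i+e_j)=T^1$, which by Lemma \ref{lem:local} is the required transversality.
\end{proof}

\subsection{Deformation to the general surface}\label{SS:proof}

The moduli stack of primitively polarized $K3$ surfaces of genus $p$ is a smooth irreducible Deligne--Mumford stack of finite type, and its very general point has $\Pic(S)=\ZZ H$ (see \cite[Ch.~5 and 6]{Huy}).

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $U$ be a smooth irreducible variety, \'etale over the moduli stack, with a point $0$ corresponding to $(S_0,H_0)$. The linear systems $|H_u|$, $u\in U$, form a $\PP^p$-bundle $P\to U$. The non-integral curves form a closed subset of $P$, which misses the fibres with $\Pic(S_u)=\ZZ H_u$. Hence there is a dense Zariski open set $U^\circ\subset U$ over which all members of $|H_u|$ are integral.

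\smallskip
\noindent{\it Existence.} Pull back local equations of $Z_{ij}$ by the classifying map $(P,[C_0])\to\Def(C_0)$. By Proposition \ref{prop:special}, we get $n-1$ functions whose differentials at $[C_0]$ are independent along the fibre $|H_0|$. By the implicit function theorem, they have a common zero in $|H_u|$ for every $u$ in an analytic neighbourhood of $0$. If moreover $u\in U^\circ$, the corresponding curve is irreducible. By Lemma \ref{lem:local} it then has $p-3$ nodes and a hyperelliptic normalization of genus $3$.

The set of $u\in U$ for which such a curve exists is constructible, and we have just seen that it is Zariski dense. It therefore contains a dense Zariski open set.

\smallskip
\noindent{\it Dimension.} Let $(S,H)$ correspond to a point of $U^\circ$, and let $[C]\in\hyp$. Near $[C]$, the persistence of the nodes is expressed by the $p-3$ equations $t_x=0$. On their zero locus the normalizations form a family of smooth curves of genus $3$. Such a curve is hyperelliptic if and only if the map
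\[
\Sym^2H^0(\omega)\longrightarrow H^0(\omega^2),
\]
between spaces of dimension $6$, has zero determinant. So $\hyp$ is locally defined by $p-2$ equations in $|H|\cong\PP^p$, and each of its components has dimension at least $2$.

If a component had dimension at least $3$, then by Theorem \ref{thm:bound}(b) the system $|H|$ would contain a non-integral curve. This is excluded by the definition of $U^\circ$.
\end{proof}

\begin{remark}
The hypothesis $p\geq4$ enters through the choice of the pair $i,j$, which requires three nodes. For $p=3$ the only available direction is $e_1+e_2$. It must lie in $\Pi$, since otherwise the same argument would produce a hyperelliptic smooth plane section of a general quartic surface.
\end{remark}

\end{document}
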